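\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ty}[1]{\ensuremath{\mathsf{#1}}}

\begin{document}

\title{Mapping triangle-free planar graphs to small Paley targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every triangle-free signed planar graph admits a homomorphism to the signed Paley graph on $14$ vertices, and that every orientation of a triangle-free planar graph admits a homomorphism to an oriented graph on $24$ vertices. The best earlier bounds on the signed and the oriented chromatic number of this class were $25$ and $40$. For $2$-edge-colored graphs the bound drops from $50$ to $28$.

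All three results follow from one theorem: every symmetric or skew-symmetric conference matrix of order at least $12$ is a target for triangle-free planar graphs. The proof uses neither the Four-Color Theorem nor a computer.
\end{abstract}

\section{Introduction}

A \emph{signed graph} $(G,\sigma)$ is a graph in which every edge carries a sign $+1$ or $-1$. To \emph{switch} at a vertex is to change the signs of the edges incident with it. A \emph{homomorphism} of $(G,\sigma)$ to $(H,\pi)$ is a vertex map which, after suitable switchings in $(G,\sigma)$, sends every edge to an edge of the same sign. The \emph{signed chromatic number} $\chi_s(G,\sigma)$, introduced in \cite{NRS15}, is the least order of a simple signed graph to which $(G,\sigma)$ maps.

Gr\"otzsch's theorem says that a planar graph without triangles needs only three colors. The corresponding question for signed graphs is the following.

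\begin{problem}\label{prob:main}
How small can a simple signed graph be if every triangle-free signed planar graph maps to it?
\end{problem}

Eight vertices suffice in two special cases. Let $M$ be a perfect matching whose edges are the negative ones. Signed bipartite planar simple graphs map to $(K_{4,4},M)$ by a strengthening of the Four-Color Theorem \cite{NRS15}. Naserasr, \v{S}krekovski, Wang and Xu \cite{NSWX} proved that signed graphs of maximum average degree less than $3$ map to $(K_8,M)$, which covers planar graphs of girth at least $6$. They also showed that this target fails for planar graphs with triangles, and asked which girth conditions are enough. For the whole triangle-free class, the smallest known target has $25$ vertices \cite{OPS17}. In this work we give one with $14$ vertices.

\subsection{Edge-sign preserving homomorphisms and oriented graphs}

If no switching is allowed, a homomorphism is called \emph{edge-sign preserving}; this is the usual homomorphism of $2$-edge-colored graphs. The resulting chromatic number is denoted by $\chi_{sp}$. The two notions are linked by the \emph{Double Switching Graph} ${\rm DSG}(H,\pi)$, which contains each vertex of $H$ together with a switched copy of it. A signed graph maps to $(H,\pi)$ if and only if it has an edge-sign preserving homomorphism to ${\rm DSG}(H,\pi)$ \cite{BG09}.

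An \emph{oriented graph} is an orientation of a simple graph. Its \emph{oriented chromatic number} $\chi_o$ is the least order of an oriented graph to which it has an arc-preserving map. We treat signs and orientations together, the only difference being whether the label of an edge changes when the edge is read backwards.

\section{Homomorphism to conference matrices}

\subsection{Chromatic numbers of triangle-free planar graphs}

Raspaud and Sopena \cite{RS94} proved that $\chi_o\le 80$ for planar graphs. For triangle-free planar graphs this was improved to $59$ by Ochem \cite{O04}, to $47$ by Borodin and Ivanova \cite{BI05}, and to $40$ by Ochem and Pinlou \cite{OP14}. For the same class, Ochem, Pinlou and Sen \cite{OPS17} proved that $\chi_{sp}\le50$ and $\chi_s\le25$; see also \cite{BDNPSS}. Our main result improves each of these bounds.

\begin{theorem}\label{thm:bounds}
Let $G$ be a triangle-free planar graph.
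\begin{enumerate}[label=(\arabic*)]
\item For every signature $\sigma$ we have $\chi_s(G,\sigma)\le14$ and $\chi_{sp}(G,\sigma)\le28$.
\item For every orientation $\vec G$ of $G$ we have $\chi_o(\vec G)\le24$.
\end{enumerate}
In each case one target works for the whole class.
\end{theorem}

\subsection{Mapping to a conference matrix}

A \emph{conference matrix} of order $N$ is an $N\times N$ matrix $\Gamma$ with zero diagonal and all other entries $\pm1$, such that $\Gamma^{T}\Gamma=(N-1)I$. We always assume that $\Gamma^T=\eta\Gamma$ for some $\eta\in\{1,-1\}$. The \emph{colors} are $\pm1,\dots,\pm N$, and the \emph{index} of a color $\alpha$ is $|\alpha|$. For two colors put
\[
\omega(\alpha,\beta)=\operatorname{sgn}(\alpha)\operatorname{sgn}(\beta)\,\Gamma_{|\alpha|,|\beta|}.
\]
A \emph{labeling} of a set of edges assigns to each edge $uv$ of the set two numbers $\sigma(u,v),\sigma(v,u)\in\{1,-1\}$ with $\sigma(v,u)=\eta\,\sigma(u,v)$. Thus a labeling is a signature if $\eta=1$ and an orientation if $\eta=-1$.

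\begin{theorem}\label{thm:main}
Let $\Gamma$ be a conference matrix of order $N\ge12$. Let $G$ be a simple planar graph, and let $\sigma$ be a labeling of a triangle-free subgraph $R$ of $G$. Then there is a map $\phi$ from $V(G)$ to the colors such that
\begin{enumerate}[label=(\arabic*)]
\item $\omega(\phi(u),\phi(v))=\sigma(u,v)$ for every edge $uv$ of $R$, and
\item $|\phi(u)|\ne|\phi(v)|$ for every edge $uv$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $q$ be an odd prime and $\psi$ the quadratic character of $\mathbb F_q$. Paley's conference matrix \cite{P33} is indexed by $\mathbb F_q\cup\{\infty\}$. Its entries are $\Gamma_{x,y}=\psi(x-y)$, $\Gamma_{\infty,x}=1$, $\Gamma_{x,\infty}=\psi(-1)$ and $\Gamma_{\infty,\infty}=0$, so $\eta=\psi(-1)$. We apply Theorem~\ref{thm:main} with $R=G$.

For $q=13$, the matrix is a signature on $K_{14}$, usually denoted by $SP_{13}^+$. The map $\phi$ is an edge-sign preserving homomorphism to ${\rm DSG}(SP_{13}^+)$, which has $28$ vertices. After switching at the vertices with a negative color, $|\phi|$ is a homomorphism to $SP_{13}^+$.

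For $q=11$, join $\alpha$ to $\beta$ by an arc whenever $\omega(\alpha,\beta)=1$. This defines an oriented graph on $24$ vertices, the Tromp graph of the Paley tournament of order $11$. With $\sigma(u,v)=1$ for every arc $u\to v$, the map $\phi$ preserves arcs.
\end{proof}

The works closest to this one are \cite{OP14} and \cite{OPS17}. They also use Paley-type targets and discharging, and the counting in Lemma~\ref{lem:count} below is standard there. In their targets, three colors with distinct indices have at least four common neighbors for each prescribed pattern. In ours there may be only two.

The edges of $G$ outside $R$ do the job of the auxiliary paths of length two that are used in this area to control two colors with a common neighbor. What we gain from making them part of the statement is that a minimum counterexample is a triangulation built from only three kinds of cells. We then reduce the number of constraints at a vertex by identifying two of its neighbors, in the spirit of the folding lemma \cite{KZ00}. To keep these identifications from creating triangles, we work inside an innermost short cycle, as in proofs of Gr\"otzsch's theorem such as \cite{DKT11}.

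Section~\ref{sec:pre} gives the coloring tools, and Section~\ref{sec:structure} describes a minimum counterexample. The reducible configurations and the discharging are in Section~\ref{sec:proof}. Open questions are in Section~\ref{sec:end}.

\section{Preliminary}\label{sec:pre}

From now on $\Gamma$ is fixed and $N\ge12$.

\begin{lemma}\label{lem:count}
Let $k\le3$, let $\alpha_1,\dots,\alpha_k$ be colors with distinct indices, and let $s_1,\dots,s_k\in\{1,-1\}$. The colors $\beta$ with $\omega(\beta,\alpha_i)=s_i$ for all $i$ have distinct indices, and their number $n_k$ satisfies
\[
n_1=N-1,\qquad n_2=\frac{N-2}{2},\qquad \frac{N-6}{4}\le n_3\le\frac N4 .
\]
In particular $n_1\ge11$, $n_2\ge5$ and $n_3\ge2$.
\end{lemma}

\begin{proof}
For an index $j$ put $t_i(j)=s_i\,\omega(j,\alpha_i)$. One of the colors $j,-j$ is a solution if and only if $t_1(j),\dots,t_k(j)$ are equal and nonzero, and they cannot both be solutions. The columns of $\Gamma$ are orthogonal, so $\sum_jt_i(j)t_{i'}(j)=0$ for $i\ne i'$. This gives $n_1$ and $n_2$.

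The number $n_3$ is the sum of $\frac14(1+t_1t_2+t_1t_3+t_2t_3)$ over the $N-3$ indices other than $|\alpha_1|,|\alpha_2|,|\alpha_3|$. Over these indices each of the three products sums to $\pm1$, because exactly one nonzero term of a zero sum is left out.
\end{proof}

An \emph{augmented graph} is a triple $(G,R,\sigma)$ as in Theorem~\ref{thm:main}, and we denote it simply by $G$. A \emph{coloring} is a map $\phi$ as in that theorem. The edges of $R$ are \emph{strong} and the other edges are \emph{weak}. A path or a cycle is strong if all its edges are, and we speak of strong and weak neighbors accordingly. On a strong edge, condition (1) implies condition (2). Given a partial coloring, a color is \emph{available} at a vertex if it satisfies (1) on the strong edges from that vertex to colored vertices.

A strong edge has \emph{weight} $1$ and a weak edge has weight $2$. The weight $\ell(P)$ of a path or a cycle $P$ is the sum of the weights of its edges.

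The first observation holds because $\omega(\beta,\alpha)\omega(\beta,\alpha')$ does not change when $\beta$ is replaced by $-\beta$.

\begin{observation}\label{obs:sep}
Suppose that $\phi$ satisfies (1) on four strong edges $vx,vy,px,py$, and that
\[
\sigma(v,x)\sigma(v,y)\ne\sigma(p,x)\sigma(p,y).
\]
Then $|\phi(v)|\ne|\phi(p)|$.
\end{observation}

When the labels satisfy this inequality, we say that $x,y$ \emph{separate} $p$ from $v$.

To \emph{identify $y$ with $x$ with sign $\varepsilon$} is to multiply the labels of the strong edges at $y$ by $\varepsilon$ and then merge the two vertices. A coloring of the result is lifted by putting $\phi(y)=\varepsilon\phi(x)$.

\begin{observation}\label{obs:id}
Suppose that every $x$--$y$ path of weight at most $3$ is a strong path $xwy$ with $\sigma(w,x)\sigma(w,y)=\varepsilon$. Then identifying $y$ with $x$ with sign $\varepsilon$ creates no loop, no strong triangle, and no parallel strong edges with different labels.
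\end{observation}

Whenever parallel edges arise, we keep one of them, and we keep a strong one if there is one.

\section{Structure of a minimum counterexample}\label{sec:structure}

Suppose that Theorem~\ref{thm:main} is false. Choose an augmented graph $G$ without a coloring that has as few vertices as possible, then as many edges as possible, and then as many strong edges as possible. Embed it in the sphere.

Adding a weak edge only adds a constraint, and so does turning a weak edge into a strong one. Hence $G$ is a triangulation, which has at least four vertices by Lemma~\ref{lem:count}, and
\begin{equation}\label{eq:max}
\text{the ends of every weak edge have a common strong neighbor.}
\end{equation}

A cycle is \emph{short} if its weight is at most $5$. A short cycle has no strong chord. Indeed, a chord splits it into two paths with at least two edges each, and one of these paths consists of exactly two strong edges.

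\subsection{An innermost disc and its cells}

By \eqref{eq:max} there is a short triangle, and at least one of its sides contains a vertex. Among all closed discs that are bounded by a short cycle and have a vertex in their interior, choose one, $D$, with the fewest faces. Let $C$ be its boundary. The vertices and edges of $D$ that are not on $C$ are called \emph{inner}. By the choice of $D$,
\begin{equation}\label{eq:min}
\text{every short cycle $Z\ne C$ in $D$ bounds a disc in $D$ with no vertex in its interior.}
\end{equation}

The cycle $C$ has no chord in $D$. Such a chord would split $C$ into two paths of weight at most $3$, and so it would split $D$ into two discs bounded by short cycles, contrary to \eqref{eq:min}.

An \emph{ear} is a face of $D$ with exactly one weak edge.

\begin{lemma}\label{lem:ear}
Every inner weak edge lies on an ear.
\end{lemma}

\begin{proof}
Let $xy$ be such an edge. It is not a chord of $C$, so we may assume that $x$ is inner. Let $t$ be a common strong neighbor of $x$ and $y$. The edge $xt$ lies in $D$, and so does $ty$, since $C$ has no strong chord. By \eqref{eq:min} the triangle $xty$ bounds a face of $D$.
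\end{proof}

Let $r(v)$ be the number of strong neighbors of a vertex $v$.

\begin{lemma}\label{lem:deg}
Every inner vertex $v$ has $r(v)\ge3$ and has at most one strong neighbor on $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ear}, every weak edge at $v$ is next to a strong edge in the cyclic order around $v$. So $v$ has at most $2r(v)$ weak neighbors. Suppose that $r(v)\le2$. Delete $v$ and, if $r(v)=2$, join its two strong neighbors by a weak edge. The smaller graph has a coloring. At least five colors with distinct indices are then available at $v$, and the weak neighbors exclude at most four of them. This is a contradiction.

Suppose next that $v$ has two strong neighbors on $C$. They are not joined by a strong edge, so both arcs of $C$ between them have weight $2$ or $3$. Each arc forms a short cycle with $v$. By \eqref{eq:min}, $v$ is the only inner vertex. But then three strong neighbors of $v$ split $C$ into three arcs of weight at least $2$, contradicting $\ell(C)\le5$.
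\end{proof}

Glue the faces of $D$ together along the inner weak edges, and call the resulting pieces \emph{cells}. The \emph{length} $\ell(f)$ of a cell $f$ is the weight of its boundary walk. Every face has a weak edge, so Lemma~\ref{lem:ear} leaves three kinds of cells.
\begin{itemize}
\item A \emph{$4$-cell} consists of two ears sharing their weak edge, or of one ear whose weak edge is on $C$.
\item A \emph{$5$-cell} consists of a \emph{central} face with two weak edges, together with an ear across each of these edges that is inner. The common end of the two weak edges is the \emph{apex}. The strong edge of the central face is the \emph{base}, and its ends are the \emph{base vertices}.
\item A \emph{$6$-cell} consists of a central face with three weak edges, together with an ear across each of these edges that is inner.
\end{itemize}
A $k$-cell has length $k$.

\begin{lemma}\label{lem:euler}
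We have $\displaystyle\sum_{v\ \mathrm{inner}}(r(v)-4)+\sum_{f\ \mathrm{cell}}(\ell(f)-4)<0$.
\end{lemma}

\begin{proof}
Call an edge a \emph{spoke} if it joins an inner vertex to $C$. Let there be $n$ inner vertices, $m$ inner strong edges, $h$ cells and $e$ strong spokes. The cells are the regions into which the inner strong edges cut $D$, and each of them is a disc. So $n-m+h=1$ by Euler's formula. Moreover $\sum r(v)=2m-e$ and $\sum\ell(f)=2m+\ell(C)$. The sum in the statement therefore equals $\ell(C)-4-e$, which is at most $1-e$.

Suppose that $e\le1$. An ear on a weak spoke contains a strong spoke, and a strong spoke lies on at most two ears. Hence there are at most three spokes. On the other hand, for every edge of $C$, the face of $D$ containing it has an inner third vertex. It follows that $C$ is a triangle and that its three spokes go to one vertex, which has no other neighbor. This contradicts Lemma~\ref{lem:deg}.
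\end{proof}

\subsection{Sectors}

Suppose that an inner weak edge $vw$ lies on two ears $vbw$ and $vcw$. We call it \emph{idle} if $b,c$ separate $w$ from $v$. By Observation~\ref{obs:sep}, condition (2) on an idle edge follows from condition (1) on the strong edges, so idle edges can be ignored when a coloring is extended. All other weak edges are \emph{active}.

A \emph{$3$-vertex} is an inner vertex $v$ with $r(v)=3$. We write $s(v)$ for the number of active edges at $v$. The three strong edges at $v$ divide the faces around $v$ into three \emph{sectors}, each of which lies in one cell. The sector between the strong edges $vb$ and $vc$ is called the sector $bc$. By Lemma~\ref{lem:ear} it has one of five types, determined by the weak edges of $v$ that it contains.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
type & weak edges of $v$ in the sector & position of $v$\\ \hline
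\ty O & none, or one idle edge & \\
\ty Q & one active edge $vw$; both $bw$ and $wc$ strong & in a $4$-cell\\
\ty S & one edge $vp$; exactly one of $bp$, $pc$ strong & base vertex of a $5$-cell\\
\ty A & $vx$ and $vy$; $bx$, $xy$, $yc$ strong & apex of a $5$-cell\\
\ty H & $vx$ and $vy$; $bx$, $yc$ strong, $xy$ weak & on the central face of a $6$-cell
\end{tabular}
\end{center}

These types contribute $0,1,1,2,2$ to $s(v)$, in this order. In type \ty Q we have $\sigma(w,b)\sigma(w,c)=\sigma(v,b)\sigma(v,c)$. The \emph{type} of a $3$-vertex is the unordered list of the types of its sectors, for example \ty{SSO}.

The next lemma justifies all the identifications and all the new strong edges used later.

\begin{lemma}\label{lem:paths}
Let $v$ be a $3$-vertex with strong neighbors $a,b,c$.
\begin{enumerate}[label=(\arabic*)]
\item If $x$ is a weak neighbor of $v$ in the sector $bc$, then $G-v$ has no $a$--$x$ path of weight at most $2$.
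\item Let $P$ be a $b$--$c$ path of weight at most $3$ in $G-v$. Then the sector $bc$ is not of type \ty H. If it is of type \ty Q, with weak edge $vw$, then $P=bwc$. If it is of type \ty S or \ty A, then $\ell(P)=3$ and $P$ contains every weak neighbor of $v$ in this sector that is an inner vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
A path as in (1) or (2) forms a short cycle $Z$ with $v$. We first find a cycle $Z'$ in $D$ with the same weight as $Z$, the same inner vertices and the same two edges at $v$, such that $Z'=Z$ when $\ell(Z)=4$.

If $Z$ lies in $D$, take $Z'=Z$. Otherwise let $P_1$ be the subpath of $Z$ through $v$ whose ends are on $C$ and whose other vertices are inner. Let $P_2$ be the rest of $Z$. By Lemma~\ref{lem:deg} we have $\ell(P_1)\ge3$. The path $P_2$ uses an edge outside $D$, and $C$ has no strong chord, so $\ell(P_2)\ge2$. Hence $\ell(P_1)=3$, and $P_2$ is either a weak chord of $C$ or a strong path of length two through a vertex outside $D$. In both cases the ends of $P_2$ are not joined by a strong edge, so they are joined by an arc of $C$ of weight exactly $2$. Replacing $P_2$ by this arc gives $Z'$.

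By \eqref{eq:min}, $Z'$ bounds a disc $\Delta\subseteq D$ with no vertex in its interior. Since $Z'$ has no strong chord, every strong edge in $\Delta$ belongs to $Z'$.

In case (1), one of the two angles at $v$ between $va$ and $vx$ contains the strong edge $vb$, and the other contains the strong edge $vc$. One of these angles lies in $\Delta$, which is a contradiction.

In case (2), the angle of $\Delta$ at $v$ does not contain $va$, so it is the sector $bc$. Thus $Z'$ passes through all the neighbors of $v$ in this sector, and it contains all the strong edges of the faces of this sector.
\begin{itemize}
\item In type \ty H, the cycle $Z'$ contains the path $xbvcy$. As it is short, $xy$ must be strong, a contradiction.
\item In type \ty Q, we get $Z'=vbwc$. This cycle has weight $4$, so $Z=Z'$.
\item In types \ty S and \ty A, we get $\ell(Z')=5$, and $Z$ contains every inner vertex of $Z'$. \qedhere
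\end{itemize}
\end{proof}

\section{Mapping augmented graphs to $\Gamma$}\label{sec:proof}

\subsection{Reducible configurations}

In each reduction we delete one vertex or two adjacent vertices. We then add edges and make identifications along non-crossing curves in the face that has been created, so the new graph is planar. Once we have checked that it is an augmented graph, it has a coloring by the choice of $G$. We extend this coloring to $G$ and obtain a contradiction.

\begin{lemma}\label{lem:one}
Every $3$-vertex $v$ has $s(v)\ge2$. If $v$ has a sector of type \ty Q or \ty H, then $s(v)\ge5$.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the strong neighbors of $v$. If $s(v)\le1$, delete $v$ and add weak edges $ab$, $bc$, $ca$. In a coloring of this graph, two colors are available at $v$, and at most one of them is excluded by an active edge.

Now suppose that the sector $bc$ has type \ty Q or \ty H and that $s(v)\le4$. Delete $v$, identify $c$ with $b$ with sign $\sigma(v,b)\sigma(v,c)$, and add a weak edge $ab$. By Lemma~\ref{lem:paths}(2) and Observation~\ref{obs:id}, the result is an augmented graph. In a coloring of it, the edges $vb$ and $vc$ impose the same condition on $v$. Hence five colors are available at $v$, and at most four of them are excluded.
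\end{proof}

\begin{lemma}\label{lem:apex}
There is no $5$-cell whose apex $p$ is a $3$-vertex with $s(p)\le3$ and which has a base vertex $v$ that is a $3$-vertex with $s(v)\le4$.
\end{lemma}

\begin{proof}
Let $c$ be the other base vertex, and let $pbv$ and $pqc$ be the ears of the cell. Let $a$ be the third strong neighbor of $v$, and let $z$ be the third strong neighbor of $p$. Note that $z\ne c$, because $pc$ is weak.

Deleting $p$ and $v$ creates a face whose boundary visits $b,z,q,c,a$ in this order. Identify $c$ with $b$ with sign $\sigma(v,b)\sigma(v,c)$, and add weak edges $ab$, $zb$, $zq$. By Lemma~\ref{lem:paths}(2), every $b$--$c$ path of weight at most $3$ in $G-v$ contains $p$. So the result is an augmented graph.

In a coloring of it, $b$ and $c$ have the same index. Since $cq$ is an edge, $b,q,z$ have distinct indices. Thus two colors are available at $p$, and neither has the index of $c$. Apart from $pv$ and $pc$ there is at most one active edge at $p$, so we can color $p$. Finally, as in Lemma~\ref{lem:one}, five colors are available at $v$, and at most four of them are excluded.
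\end{proof}

A $3$-vertex is \emph{light} if its type is \ty{SSO}, \ty{SSS} or \ty{SSA}.

\begin{lemma}\label{lem:base}
Let $f$ be a $5$-cell whose base vertices $v$ and $c$ are both light, and suppose that $v$ is of type \ty{SSO}. Then $c$ is of type \ty{SSA}, the edge $vc$ is also the base of a second $5$-cell $g$, and the apexes of $f$ and $g$ are not both $3$-vertices.
\end{lemma}

\begin{proof}
Let $p$ be the apex of $f$, and let $pbv$ and $pqc$ be its ears. Let $a$ and $a'$ be the third strong neighbors of $v$ and $c$, respectively. The vertices $a,b,q,a'$ are distinct, because there is no strong triangle. Deleting $v$ and $c$ creates a face whose boundary visits $a,b,p,q,a'$ in this order.

\medskip\noindent\textbf{First reduction.}
Delete $v$ and $c$, and add weak edges $ab$ and $qa'$. Add a strong edge $pa$, labeled so that $a,b$ separate $p$ from $v$. If $c$ is not of type \ty{SSO}, add also a strong edge $pa'$, labeled so that $a',q$ separate $p$ from $c$.

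By Lemma~\ref{lem:paths}(1), applied at $v$ and at $c$, the new strong edges were not edges of $G$, and no strong triangle contains exactly one of them. If $pa'$ is added, then the sector $va'$ of $c$ has type \ty S or \ty A. Lemma~\ref{lem:paths}(2) then shows that $vaa'$ is not a strong path, so $paa'$ is not a strong triangle. We therefore have an augmented graph; take a coloring of it.

Let $U$ consist of $a$, $b$ and the vertices joined to $c$ by active edges, with $p$ left out if $pa'$ was added. Suppose that $|U|\le4$. Five colors are available at $c$, so we can color $c$ with an index not used on $U$. If $p$ was left out of $U$, then Observation~\ref{obs:sep} takes care of the edge $pc$. Now $a,b,c$ have distinct indices, so two colors are available at $v$. Neither has the index of $p$, by Observation~\ref{obs:sep}. There is only one other active edge at $v$, so $v$ can be colored.

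Hence $|U|\ge5$. This means that $c$ is of type \ty{SSA} and that $a$ is not joined to $c$ by an active edge. Let $vcp'$ be the second face on $vc$. Since $c$ has no sector of type \ty O, the edge $cp'$ is weak and active. Thus $p'\ne a$, and so $vp'$ is weak as well. Therefore $vc$ is the base of a $5$-cell $g$ with apex $p'$ and ears $p'av$ and $p'a'c$. The active edges at $v$ are $vp$ and $vp'$.

\medskip
It remains to exclude the case where $p$ and $p'$ are both $3$-vertices, so suppose that they are. By Lemma~\ref{lem:paths}(2) applied at $p$, every $b$--$q$ path of weight at most $3$ in $G-\{v,c\}$ passes through $p$. As there is no strong triangle, $bpq$ is the only such path. In the same way, $ap'a'$ is the only $a$--$a'$ path of weight at most $3$ in $G-\{v,c\}$. Put
\[
\varepsilon=\sigma(p,b)\sigma(p,q),\qquad \varepsilon'=\sigma(p',a)\sigma(p',a'),
\]
\[
\pi_v=\sigma(v,a)\sigma(v,b),\qquad \pi_c=\varepsilon\varepsilon'\,\sigma(c,a')\sigma(c,q).
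\]

\medskip\noindent\textbf{Case 1:} $\pi_v=\pi_c$.
Delete $v$ and $c$, identify $q$ with $b$ with sign $\varepsilon$, and add weak edges $ab$ and $qa'$. Add a strong edge $p'b$ with $\sigma(p',a)\sigma(p',b)=-\pi_v$. By Lemma~\ref{lem:paths}(1), applied at $v$ and at $c$, the graph $G-\{v,c\}$ has no path of weight at most $2$ from $p'$ to $b$ or to $q$. Together with Observation~\ref{obs:id}, this shows that we have an augmented graph. Let $\phi$ be a coloring of it.

By the choice of the new label, no color available at $v$ has the index of $p'$. The same is true at $c$, because
\[
\omega(\phi(p'),\phi(a'))\,\omega(\phi(p'),\phi(q))
=\varepsilon\varepsilon'\,\sigma(p',a)\sigma(p',b)
=-\sigma(c,a')\sigma(c,q).
\]
Five colors are available at $c$. Choose one that avoids the indices of $a$, of $p$, and of the two weak neighbors of $c$ in its sector of type \ty A. It also avoids the index of $b$, which is that of $q$. Two colors are now available at $v$, and one of them avoids the index of $p$.

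\medskip\noindent\textbf{Case 2:} $\pi_v\ne\pi_c$.
Delete $v$ and $c$. Identify $q$ with $b$ with sign $\varepsilon$, identify $a'$ with $a$ with sign $\varepsilon'$, and add a weak edge $ab$.

No strong edge joins $\{a,a'\}$ to $\{b,q\}$. Indeed, a strong edge $ab$ or $a'q$ would complete a strong triangle. A strong edge $aq$ would give a path $aqc$ of weight $2$, contrary to Lemma~\ref{lem:paths}(2) at $v$, and $a'b$ is excluded in the same way at $c$. So the two identifications do not interact, and by Observation~\ref{obs:id} we have an augmented graph. Let $\phi$ be a coloring of it.

Let $X$ and $Y$ be the sets of indices of the colors available at $v$ and at $c$, respectively. An index $j$ lies in $X$ if and only if $\omega(j,\phi(a))\omega(j,\phi(b))=\pi_v$, and it lies in $Y$ if and only if this product is $\pi_c$. Thus $X$ and $Y$ are disjoint, and each has at least five elements. Let $X_0=X\cap\{|\phi(p)|,|\phi(p')|\}$.

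If $|X_0|\le1$, color $c$, avoiding the indices of its four weak neighbors. Two colors remain available at $v$, and one of them has its index outside $X_0$.

So let $|X_0|=2$. Then the indices of $p$ and $p'$ are not in $Y$, so there are three colors $\gamma_1,\gamma_2,\gamma_3$ for $c$, with distinct indices, that satisfy all edges at $c$ other than $vc$. Suppose that none of them extends to $v$. After we give $c$ the color $\gamma_j$, only colors with index in $X_0$ are available at $v$. Lemma~\ref{lem:count} then gives $(N-6)/4\le2$, that is, $N\le14$.

Take three colors $\beta_1,\beta_2,\beta_3$ that satisfy the edges $va$ and $vb$ and have distinct indices in $X\setminus X_0$. Since $X\cap Y=\emptyset$, we have $\omega(\beta_i,\gamma_j)=-\sigma(v,c)$ for all $i$ and $j$. Consequently, for each of the five colors
\[
\delta\in\{\phi(a),\phi(b),\gamma_1,\gamma_2,\gamma_3\},
\]
the value $\omega(\delta,\beta_i)$ is nonzero and does not depend on $i$. These five colors have distinct indices. Replacing some of them by their negatives, we obtain five colors $\delta$ with $\omega(\delta,\beta_i)=1$ for $i=1,2,3$. Lemma~\ref{lem:count} allows at most $N/4<5$ such colors, a contradiction.
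\end{proof}

\subsection{Discharging method}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give charge $r(v)-4$ to every inner vertex $v$ and charge $\ell(f)-4$ to every cell $f$. By Lemma~\ref{lem:euler} the total is negative. By Lemma~\ref{lem:deg}, the only negative charges are those of the $3$-vertices, which equal $-1$. We apply three rules.

\medskip\noindent\textbf{Rule 1.} A $6$-cell gives $\frac12$ to each $3$-vertex of its central face.

\smallskip\noindent\textbf{Rule 2.} If the apex of a $5$-cell is a $3$-vertex, then the cell gives it $1$ when neither base vertex is light, and $\frac12$ otherwise.

\smallskip\noindent\textbf{Rule 3.} A $5$-cell gives $\frac12$ to each light base vertex, except when its apex is a $3$-vertex and both base vertices are light. In that case, if a base vertex is of type \ty{SSO}, then this vertex receives $\frac12$ and the other receives nothing. If neither is of type \ty{SSO}, each receives $\frac14$.

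\medskip
By Lemma~\ref{lem:base}, the two base vertices of a $5$-cell are never both of type \ty{SSO}. So a $5$-cell gives at most $1$, and a $6$-cell gives at most $\frac32$. No cell ends with negative charge.

It remains to show that every $3$-vertex $v$ receives at least $1$. A sector of type \ty A or \ty H brings at least $\frac12$, so we may assume that $v$ has at most one such sector. Then $s(v)\le4$. By Lemma~\ref{lem:one}, $v$ has no sector of type \ty Q or \ty H, and $s(v)\ge2$. Five types are left.

\medskip\noindent\emph{Types \ty{AOO} and \ty{ASO}.}
Here $s(v)\le3$, while every light vertex has at most four active edges. By Lemma~\ref{lem:apex}, the $5$-cell with apex $v$ has no light base vertex. So $v$ receives $1$ by Rule 2.

\medskip\noindent\emph{Type \ty{SSO}.}
The vertex receives $\frac12$ twice by Rule 3.

\medskip\noindent\emph{Type \ty{SSA}.}
The vertex receives at least $\frac12$ by Rule 2. If each of its two sectors of type \ty S brings at least $\frac14$, we are done. Otherwise $v$ is a base vertex of a $5$-cell $f$ whose apex is a $3$-vertex and whose other base vertex is of type \ty{SSO}. By Lemma~\ref{lem:base}, $v$ is a base vertex of a second $5$-cell whose apex is not a $3$-vertex. That cell gives it $\frac12$.

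\medskip\noindent\emph{Type \ty{SSS}.}
The vertex $v$ is a base vertex of three $5$-cells. By Lemma~\ref{lem:base}, in none of them is the other base vertex of type \ty{SSO}. Thus each of the three cells gives at least $\frac14$. It is enough to show that in one of them the other base vertex is not light, since that cell gives $\frac12$.

Suppose not, and let $vc$ be the base of any of the three cells. Then $c$ is of type \ty{SSS} or \ty{SSA}, so neither $v$ nor $c$ has a sector of type \ty O. Hence, in the other face $vct$ on $vc$, both $vt$ and $ct$ are weak. So $vc$ is the base of exactly two of the three cells. Each cell has exactly one base, so the three cells are split into pairs, which is impossible.

\medskip
All final charges are nonnegative. This contradicts Lemma~\ref{lem:euler} and proves the theorem.
\end{proof}

\section{Tightness and further questions}\label{sec:end}

We do not know whether the bounds of Theorem~\ref{thm:bounds} are best possible, so Problem~\ref{prob:main} is narrowed but not settled. With the lower bounds of \cite{OPS17} and \cite{O04}, the maximum values over triangle-free planar graphs now satisfy
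\[
6\le\chi_s\le14,\qquad 12\le\chi_{sp}\le28,\qquad 11\le\chi_o\le24 .
\]

Our reductions need the inequalities $n_2\ge5$ and $n_3\ge2$ of Lemma~\ref{lem:count}. The first already forces $N\ge12$. The next smaller Paley matrices have orders $10$ and $8$. The one of order $10$ is the signed graph $SP_9^+$, which is conjectured to be a target for all signed planar graphs; see \cite{BDNPSS}.

\begin{problem}
Does Theorem~\ref{thm:main} hold for $N=10$? Does it hold for $N=8$?
\end{problem}

A positive answer for $N=10$ would prove that conjecture for triangle-free graphs. A positive answer for $N=8$ would give $\chi_o\le16$ for this class.

Finally, the question of \cite{NSWX} on $(K_8,M)$ is not answered here. Its triangle-free case would extend the bipartite theorem of \cite{NRS15} and give a target with eight vertices.

\begin{problem}
Does every triangle-free signed planar graph admit a homomorphism to $(K_8,M)$?
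\end{problem}

\end{document}
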